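\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\prob{\mathbf{P}}
\def\expect{\mathbf{E}}
\def\gprob{\mathbb{P}}
\def\gexpect{\mathbb{E}}
\def\eps{\varepsilon}
\def\vol{\mathrm{vol}}
\def\Var{\mathrm{Var}}
\def\TV{\mathrm{TV}}
\def\good{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Entropy and Cutoff in Preferential Attachment Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study simple random walk on preferential attachment graphs in which every new vertex brings $m\ge2$ edges. The weight function may be affine, concave, or any sublinear function bounded away from zero.

We prove that, from all but a vanishing fraction of the starting points, the walk on the graph with $n$ vertices has cutoff at time $(\log n)/h_n$, where $h_n$ is its entropy per step. For affine weights, $h_n$ converges to the asymptotic entropy of the P\'olya point tree. The results follow from a deterministic criterion: under a moment bound on the degrees, cutoff holds whenever large sets expand and small sets are almost forests.
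\end{abstract}

\section{Introduction}

We consider graphs which grow by one vertex at a time. Each new vertex sends $m$ edges to older vertices, and chooses their endpoints with probabilities proportional to a function of the degree, called the weight function. The best known example is the Barab\'asi--Albert graph \cite{BA}, where the weight is the degree itself.

How long does a random walk on such a graph take to reach equilibrium? For linear weights and $m\ge2$, the conductance bound of Mihail, Papadimitriou and Saberi \cite{MPS} shows that the lazy walk mixes in $O(\log n)$ steps. A bound of this kind does not give the constant. Nor does it say whether there is \emph{cutoff}, that is, whether the distance from equilibrium falls from almost one to almost zero in a negligible part of the mixing time. Both questions have been answered for the Erd\H{o}s--R\'enyi graph and the configuration model \cite{BLPS}. To our knowledge they have remained open for preferential attachment, even with linear weights.

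The case $m=1$ offers a parallel. The graph is then a tree, and Rudas and T\'oth \cite{RT} computed the entropy and the dimension of a natural random measure on its boundary. They sample a point from the measure together with the path that leads to it, and express the logarithm of its weight as an ergodic sum for a Markov process along this path. A similar sum appears for the distribution of the walk after $t$ steps. In a graph with cycles many paths lead to the same point, so the ergodic sum gives only an upper bound on the entropy. The main task is to show that no entropy is lost in this way before the walk has filled the graph.

Our results are the following.
\begin{enumerate}
\item Up to time $(\log n)/h_n$, the probability that the walk assigns to its own position at time $t$ is typically $e^{-h_nt+o(t)}$.
\item From almost every starting vertex, the walk has cutoff at time $(\log n)/h_n$.
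\item For affine weights, $h_n$ converges to a constant, which is expressed through the local limit of the graph.
\item The first two statements hold for every deterministic sequence of graphs satisfying three simple conditions. The giant component of a sparse stochastic block model is a further example.
\end{enumerate}

The proof does not explore the graph along the walk and needs no independence between its edges. This is why nonlinear weights cause no extra difficulty. On the other hand, the method treats typical starting points only. We make no claim about the worst starting point or about the width of the cutoff window.

Section~\ref{sec:notation} defines the model, states the results and reviews related work. Section~\ref{sec:main} contains the main argument. The lemmas postponed there are proved in Section~\ref{sec:aux}, and the constant is identified in Section~\ref{sec:constant}.

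\section{Notation, Definitions and Results}\label{sec:notation}

\subsection{The Model}

Fix an integer $m\ge2$ and a weight function $w:\{m,m+1,\dots\}\to(0,\infty)$. We assume that there are $\alpha\ge0$ and $\beta>0$ such that
\begin{equation}\label{eq:w}
w(d)\ge\alpha(d-m)+\beta\quad\text{for all }d,\qquad\text{and}\qquad\lim_{d\to\infty}\frac{w(d)}{d}=\alpha .
\end{equation}
This holds for the affine weights $w(d)=d+\delta$ with $\delta>-m$, for $w(d)=d^\gamma$ with $0\le\gamma\le1$, and more generally for all positive concave weights. It also holds whenever $w(d)=o(d)$ and $\inf w>0$, with no monotonicity.

The graph $G_2$ consists of the vertices $1$ and $2$, joined by $m$ edges. To obtain $G_v$ from $G_{v-1}$, add the vertex $v$ and attach its $m$ edges one after another. Each edge chooses its endpoint $u<v$ with probability proportional to $w(d(u))$, where $d(u)$ is the degree of $u$ at that moment. Thus $G_n$ is a connected multigraph on $[n]=\{1,\dots,n\}$.

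The symbols $\gprob$ and $\gexpect$ refer to the random graph. ``With high probability'' means with $\gprob$-probability tending to one.

\subsection{The Walk and Its Entropy}

Let $G$ be any connected multigraph with $n\ge3$ vertices. Loops are allowed, and each adds one to the degree. Simple random walk leaves a vertex along a uniformly chosen edge. The lazy walk is the special case in which $d(x)$ loops have been added at every vertex $x$.

Write $P$ for the transition matrix, $\vol=\sum_xd(x)$, and $\pi(x)=d(x)/\vol$. Throughout, $(X_t)_{t\ge0}$ is the stationary walk, and $\prob$ and $\expect$ refer to this walk on a fixed graph. Put
\[
f_t(x,y)=\frac{P^t(x,y)}{\pi(y)},\qquad
\rho(t)=\sum_x\pi(x)\,\|P^t(x,\cdot)-\pi\|_{\TV}.
\]
The function $\rho$ is nonincreasing. The entropy of the walk and its increments are
\[
H_t=H(X_t\mid X_0)=\expect\bigl[-\log P^t(X_0,X_t)\bigr],\qquad \Delta_t=H_{t+1}-H_t .
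\]
We define the \emph{entropy per step} and the \emph{entropic time} by
\[
h_n=\frac{H_{k_n}}{k_n}\quad\text{with }k_n=\lceil\sqrt{\log n}\,\rceil,\qquad T_n=\frac{\log n}{h_n}.
\]

We use the following standard facts about Shannon entropy. For random walks they go back to \cite{KV}; see also \cite{BC}.
\begin{enumerate}
\item Clearly $H_t\le\log n$. By the Markov property and stationarity,
\begin{equation}\label{eq:info}
H_{t+k}-H_t=I(X_k;X_{t+k}\mid X_0)=H_k-H(X_k\mid X_0,X_{t+k}),
\end{equation}
where $I$ denotes mutual information.
\item In particular $\Delta_t=I(X_1;X_{t+1}\mid X_0)$. This is nonnegative, and it is nonincreasing in $t$ by the data processing inequality.
\item If $r(\cdot\mid u)$ is a nonnegative function of total mass at most one for each $u$, then $H(Z\mid U)\le\expect[-\log r(Z\mid U)]$ (Gibbs' inequality).
\item For probability vectors $p$ and $p'$, the relative entropy $\sum p\log(p/p')$ is at least $\|\sqrt p-\sqrt{p'}\|_2^2$.
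\end{enumerate}

\subsection{Results}

In the first three theorems $G_n$ is the preferential attachment graph, with $m\ge2$ and with $w$ satisfying \eqref{eq:w}.

\begin{theorem}\label{thm:entropy}
The sequences $h_n$ and $1/h_n$ are tight, and
\begin{equation}\label{eq:smb}
\max_{k_n\le t\le T_n}\expect\Bigl|-\frac1t\log P^t(X_0,X_t)-h_n\Bigr|\longrightarrow0
\end{equation}
in probability.
\end{theorem}

\begin{theorem}\label{thm:cutoff}
For every $\eps\in(0,1)$, with high probability, all but at most $\eps n$ vertices $x$ satisfy
\begin{align*}
\|P^t(x,\cdot)-\pi\|_{\TV}&\ge1-\eps&&\text{for all }t\le(1-\eps)T_n,\\
\|P^t(x,\cdot)-\pi\|_{\TV}&\le\eps&&\text{for all }t\ge(1+\eps)T_n.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:constant}
Let $w(d)=d+\delta$ with $\delta>-m$. Let $(\mathcal T,o)$ be the P\'olya point tree, the local limit of $G_n$, and let $P_{\mathcal T}$ be simple random walk on it. Then $h_n$ converges in probability to
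\[
h=\lim_{k\to\infty}\frac1{2mk}\,\gexpect\Bigl[-d(o)\sum_yP_{\mathcal T}^k(o,y)\log P_{\mathcal T}^k(o,y)\Bigr]\in(0,\infty).
\]
Hence Theorem~\ref{thm:cutoff} holds with $T_n$ replaced by $(\log n)/h$.
\end{theorem}

These theorems rest on a statement about deterministic graphs.

\begin{definition}\label{def:adm}
A sequence of connected multigraphs, whose number of vertices $n$ tends to infinity, is \emph{admissible} if the following conditions hold.
\begin{enumerate}[\upshape({A}1)]
\item There are $q>1$ and $C<\infty$ such that $\sum_xd(x)^q\le Cn$.
\item For every $\eps>0$ there is $c>0$ such that, for all large $n$ and all vertex sets $A$,
\[
\pi(A)\pi(A^c)\le\eps+c^{-1}\,\prob(X_0\in A,\ X_2\notin A).
\]
\item For every $\eps>0$ there is $\eta>0$ such that, for all large $n$, there is a set $B$ of at most $\eps n$ edges with this property: every set $E$ of at most $\eta n$ non-loop edges outside $B$ contains a forest with at least $(1-\eps)|E|$ edges.
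\end{enumerate}
\end{definition}

Condition (A2) asks for expansion of macroscopic sets only, so no spectral gap is assumed. It uses two steps of the walk in order to exclude nearly bipartite graphs. The exceptional set in (A3) is needed for preferential attachment, because the oldest vertices span a dense subgraph.

\begin{theorem}\label{thm:criterion}
For an admissible sequence, $0<\liminf h_n\le\limsup h_n<\infty$, the convergence \eqref{eq:smb} holds, and for every $\eps\in(0,1)$,
\[
\rho\bigl(\lfloor(1-\eps)T_n\rfloor\bigr)\to1,\qquad\rho\bigl(\lceil(1+\eps)T_n\rceil\bigr)\to0 .
\]
If $\bar H_k=\lim_nH_k$ exists for every $k$, then $h_n\to\lim_k\bar H_k/k$.
\end{theorem}

Here is a second application. Divide $n$ vertices into a fixed number of classes, whose proportions converge to positive numbers $a_i$. Join vertices of classes $i$ and $j$ independently with probability $\kappa_{ij}/n$, where $\kappa$ is a fixed symmetric, nonnegative, irreducible matrix.

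\begin{corollary}\label{cor:sbm}
If the matrix $(\kappa_{ij}a_j)$ has spectral radius greater than one, then the conclusions of Theorems~\ref{thm:entropy} and~\ref{thm:cutoff} hold for the lazy walk on the largest component.
\end{corollary}

\subsection{Related Models and Earlier Results}

Cutoff on random regular graphs was proved by Lubetzky and Sly \cite{LS}. The closest predecessor of our theorems is the work of Berestycki, Lubetzky, Peres and Sly \cite{BLPS}. They prove cutoff from a typical vertex on the Erd\H{o}s--R\'enyi giant component and on configuration models. Their constant involves the speed of the walk and the dimension of harmonic measure on a Galton--Watson tree. That dimension was obtained by Lyons, Pemantle and Peres \cite{LPP}, who already used a Markov chain along a random ray.

Cutoff at an entropic time is also known for non-backtracking walks \cite{BS}, sparse random Markov chains \cite{BCS}, random lifts \cite{CK}, graphs with an added random matching \cite{HSS}, and configuration models with communities \cite{HSaS}. These proofs reveal the graph gradually and compare it with an infinite random tree. They often give the window or the worst starting point as well. With one class, Corollary~\ref{cor:sbm} is a less precise form of a result of \cite{BLPS}.

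Deterministic criteria for cutoff on expanders have been based on the spectrum, as for Ramanujan graphs \cite{LP} and covered expanders \cite{BL}, or on the variance of the information \cite{Salez}. Ozawa's proof for Ramanujan graphs \cite{Ozawa} works with entropy increments, as ours does. Our estimate of the conditional entropy in Section~\ref{sec:production} is a finite analogue of Kaimanovich's ray criterion for Poisson boundaries \cite{Kai}. What is new is the construction of the rays from a forest which depends on the endpoint of the walk.

For preferential attachment graphs, the earlier results on the walk that we know of concern conductance \cite{MPS,AP} and cover time \cite{CF}. The counting argument by which we verify (A2) is adapted from \cite{MPS}. The one for (A3) is the classical first moment bound on dense subgraphs.

\section{Main Line of the Argument}\label{sec:main}

\subsection{Idea of the Proof}

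The weight $P^t(X_0,X_t)$ is at least a product of weights collected along the path. By a law of large numbers it is therefore at least $e^{-ht-o(t)}$. So the walk cannot mix before time $(\log n)/h$, and until then it lives on a small set.

For the converse, fix a large $k$ and reveal the endpoint $Y=X_{t+k}$. If the walk is not yet spread out, the edges that it is likely to use in its first $k$ steps form a small set, which by (A3) is almost a forest. Root the trees of this forest. The ancestral lines of $X_0$ and $X_k$ then meet at a point of the path. Seen backwards from $X_k$, the walk is independent of $Y$, so it hits the line of $X_k$ only at points which are easy to reach. This leaves only $e^{o(k)}$ candidates for $X_k$, given $X_0$ and $Y$. By \eqref{eq:info}, the entropy keeps growing at rate $h$. As it cannot exceed $\log n$, the walk has to be spread out just after time $(\log n)/h$.

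\subsection{The Ergodic Average Along the Path}

Until the end of the proof of Theorem~\ref{thm:criterion}, we fix an admissible sequence. Condition (A1), with the inequalities of Markov and H\"older, gives
\begin{equation}\label{eq:degree}
n\le\vol\le Cn,\qquad\pi(d>D)\le CD^{1-q},\qquad\pi(A)\le C^{1/q}\Bigl(\frac{|A|}n\Bigr)^{1-1/q}.
\end{equation}
In particular $\log d(X_0)$ is bounded in $L^2$, uniformly in $n$. Moreover,
\begin{equation}\label{eq:path}
0\le-\log P^k(X_0,X_k)\le\sum_{i<k}\log d(X_i).
\end{equation}
So $H_k=O(k)$, and every subsequence has a further subsequence along which all the limits $\bar H_k=\lim_nH_k$ exist. \emph{We assume from now on that they exist.} The increments of $\bar H_k$ are nonincreasing, so we can define
\[
h=\lim_{k\to\infty}(\bar H_{k+1}-\bar H_k)=\inf_{k\ge1}\frac{\bar H_k}k=\lim_{k\to\infty}\frac{\bar H_k}{k}.
\]

Let $V(k)$ be the supremum of $\Var_\pi(P^kg)$ over all functions $g$ with values in $[0,1]$. It is nonincreasing in $k$. The next two lemmas are proved in Section~\ref{sec:expansion}.

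\begin{lemma}\label{lem:mix}
$\lim_{k\to\infty}\limsup_{n\to\infty}V(k)=0$.
\end{lemma}

\begin{lemma}\label{lem:positive}
$h>0$.
\end{lemma}

The following is the counterpart of the ergodic step in \cite{RT}.

\begin{proposition}\label{prop:ergodic}
For every $\eps>0$ there is $s_0$ such that, for all large $n$ and all $s\ge s_0$,
\[
\expect\Bigl(-\frac1s\log P^s(X_0,X_s)-h\Bigr)^+\le\eps .
\]
\end{proposition}

\begin{proof}
Fix $k$ such that $H_k\le k(h+\eps/4)$ for large $n$, and let
\[
R_i=-\log P^k(X_{ik},X_{(i+1)k}).
\]
If $s=jk+r$ with $0\le r<k$, then
\begin{equation}\label{eq:subadd}
-\log P^s(X_0,X_s)\le\sum_{i<j}R_i+\sum_{jk\le i<s}\log d(X_i).
\end{equation}
By \eqref{eq:path} we can choose $b$, independent of $n$, with $\expect(R_0-b)^+\le\eps/4$. Put $R_i'=\min(R_i,b)$ and $g(x)=\expect(R_0'\mid X_0=x)$. For $i\ge1$,
\[
\expect(R_i'\mid X_0,\dots,X_k)=(P^{(i-1)k}g)(X_k).
\]
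By Cauchy--Schwarz, the covariance of $R_0'$ and $R_i'$ is at most $b^2\sqrt{V((i-1)k)}$. Lemma~\ref{lem:mix} therefore gives $j_0$ such that, for large $n$ and all $j\ge j_0$, the standard deviation of $\sum_{i<j}R_i'$ is at most $j\eps/4$. Its mean is at most $jH_k\le hs+\eps s/4$. Now \eqref{eq:subadd} yields
\[
\expect\bigl(-\log P^s(X_0,X_s)-hs\bigr)^+\le\frac{j\eps}4+\frac{j\eps}4+\frac{\eps s}4+O(k),
\]
which is at most $\eps s$ when $s$ is large.
\end{proof}

\subsection{Entropy Production Before Equilibrium}\label{sec:production}

The central estimate says that the part of the distribution which is still far from equilibrium produces entropy at the full rate. It is uniform in time.

\begin{proposition}\label{prop:production}
For every $\eps>0$ there is $M<\infty$ such that, for all large $n$ and all $t\ge0$,
\[
\Delta_t\ge h\,\prob\bigl(f_t(X_0,X_t)\ge M\bigr)-\eps .
\]
\end{proposition}

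\begin{proof}
It suffices to prove the bound with error $(4+5h)\eps$. Take $s_0$ from Proposition~\ref{prop:ergodic}. Choose $k\ge s_0$ so large that $D=e^{\eps k}$ satisfies
\begin{equation}\label{eq:choice}
(k+1)CD^{1-q}\le\eps,\qquad(k+1)^2\le\eps k^3,\qquad2(k+1)^2k^3\le D .
\end{equation}
Take $\eta$ and $B$ from (A3), applied with $\eps/k$, and set $M=CkD^k/\eta$. Let $Y=X_{t+k}$, and let $e_1,\dots,e_k$ be the first $k$ edges used by the walk.

\emph{Step 1: a forest for each endpoint.} For a vertex $y$, give the edges the weights
\[
\mu_y(e)=\sum_{i=1}^k\prob(e_i=e\mid Y=y).
\]
Their total is $k$. Let $E_y$ be the set of non-loop edges $e\notin B$ with $\mu_y(e)\ge k/(\eta n)$, so that $|E_y|\le\eta n$. Go through $E_y$ in order of decreasing weight, and keep an edge if it closes no cycle with those kept earlier. Call the resulting forest $F_y$.

For each $\lambda>0$, the set $F_y\cap\{\mu_y>\lambda\}$ is a maximal forest in $E_y\cap\{\mu_y>\lambda\}$. All maximal forests in an edge set have the same size. So by (A3) it omits at most a fraction $\eps/k$ of that set. Integrating over $\lambda$ gives
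\begin{equation}\label{eq:forest}
\mu_y(E_y\setminus F_y)\le\frac\eps k\,\mu_y(E_y)\le\eps .
\end{equation}
Regard $F_y$ as a forest on all the vertices, and choose a root in each of its trees. Let $\Gamma(x,y)$ consist of $x$ and those of its ancestors in $F_y$ which are within $k$ generations of it. Thus $|\Gamma(x,y)|\le k+1$.

\emph{Step 2: the good event.} Let $\good$ be the event that all of the following hold:
\begin{enumerate}[(a)]
\item $f_t(X_k,Y)\ge M$;
\item $d(X_i)\le D$ for $0\le i\le k$;
\item none of $e_1,\dots,e_k$ lies in $B$;
\item none of $e_1,\dots,e_k$ lies in $E_Y\setminus F_Y$;
\item if $0\le s\le k$ and $X_{k-s}\in\Gamma(X_k,Y)$, then $P^s(X_k,X_{k-s})\ge k^{-3}$.
\end{enumerate}
Condition (b) fails with probability at most $\eps$, by \eqref{eq:degree} and \eqref{eq:choice}. Each step uses a given edge with probability at most $2/n$, so (c) fails with probability at most $2\eps$. By \eqref{eq:forest}, (d) fails with probability at most $\eps$.

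For (e), the Markov property and reversibility give
\[
\prob(X_{k-s}=u\mid X_k,Y)=P^s(X_k,u).
\]
Given $(X_k,Y)$, at most $(k+1)^2$ pairs $(s,u)$ can violate (e), and each occurs with probability less than $k^{-3}$. So (e) fails with probability at most $\eps$. Altogether,
\begin{equation}\label{eq:good}
\prob(\good)\ge\prob\bigl(f_t(X_0,X_t)\ge M\bigr)-5\eps .
\end{equation}

\emph{Step 3: few candidates for $X_k$.} Let $x$ be an endpoint of an edge $e$. The $i$-th step arrives at $x$ along $e$ with probability $1/\vol$. Hence $\mu_y(e)\ge f_{t+k-i}(x,y)/\vol$ for $1\le i\le k$. On $\good$, conditions (a) and (b) give
\[
\mu_Y(e_i)\ge\frac{P^{k-i}(X_i,X_k)\,f_t(X_k,Y)}{\vol}\ge\frac{D^{-k}M}{Cn}=\frac k{\eta n}.
\]
By (c) and (d), every $e_i$ which is not a loop belongs to $F_Y$. So $X_0,\dots,X_k$ is a walk in a single tree of $F_Y$.

Let $U=X_{k-s}$ be the vertex of this walk which is closest to the root. Then $U$ belongs to both $\Gamma(X_0,Y)$ and $\Gamma(X_k,Y)$. By (b) and (e), $d(U)\le D$ and $P^s(X_k,U)\ge k^{-3}$. We conclude that $X_k\in N(X_0,Y)$ on $\good$, where
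\[
N(x,y)=\bigcup_{\substack{u\in\Gamma(x,y)\\ d(u)\le D}}\ \bigcup_{s=0}^k\ \{z:\ P^s(z,u)\ge k^{-3}\}.
\]
Since $\sum_zP^s(z,u)\le\sum_zd(z)P^s(z,u)=d(u)$, each set in this union has at most $k^3D$ elements. Therefore
\[
|N(x,y)|\le(k+1)^2k^3D\le D^2/2 .
\]

\emph{Step 4: the entropy.} The function
\[
r(z\mid x,y)=\tfrac12P^k(x,z)+D^{-2}\,\mathbf 1\{z\in N(x,y)\}
\]
has total mass at most one. Use its second term on $\good$ and its first term on $\good^c$. Since $\log2\le\log D^2=2\eps k$, Gibbs' inequality and Proposition~\ref{prop:ergodic} give
\begin{align*}
H(X_k\mid X_0,Y)&\le2\eps k+\expect\bigl[-\log P^k(X_0,X_k);\ \good^c\bigr]\\
&\le3\eps k+hk\,\prob(\good^c).
\end{align*}
For large $n$ we have $H_k\ge(h-\eps)k$. By \eqref{eq:info} and the monotonicity of the increments,
\[
k\Delta_t\ge H_{t+k}-H_t\ge hk\,\prob(\good)-4\eps k .
\]
Together with \eqref{eq:good}, this proves the proposition.
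\end{proof}

\subsection{From Entropy to Cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We work under the assumption that the limits $\bar H_k$ exist, and we show along the way that $h_n\to h$. The general case then follows by passing to subsequences. Fix $\eps\in(0,1)$.

\emph{Before the entropic time.} Let $t=\lfloor(1-\eps)(\log n)/h\rfloor$. By Proposition~\ref{prop:ergodic} and \eqref{eq:degree}, with $\prob$-probability tending to one,
\[
P^t(X_0,X_t)\ge e^{-(1+\eps/2)ht}\ge n^{-1+\eps/2}\qquad\text{and}\qquad\pi(X_t)\le n^{-1+\eps/4}.
\]
Hence
\begin{equation}\label{eq:unmixed}
\prob\bigl(f_t(X_0,X_t)\ge n^{\eps/4}\bigr)\to1 .
\end{equation}
For every $x$, the set $\{y:f_t(x,y)\ge n^{\eps/4}\}$ has $\pi$-measure at most $n^{-\eps/4}$. So $\rho(t)\to1$.

\emph{Growth of the entropy.} Proposition~\ref{prop:production} and \eqref{eq:unmixed} show that $\liminf\Delta_t\ge h$. Thus $H_t\ge t\Delta_t\ge(1-\eps-o(1))\log n$. Since $\eps$ is arbitrary,
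\begin{equation}\label{eq:saturate}
H_{t_0}=(1-o(1))\log n,\qquad\text{where }t_0=\lfloor(\log n)/h\rfloor .
\end{equation}
Now $H_s$ is nondecreasing and $H_s/s$ is nonincreasing. It follows that $H_s/s\ge h-o(1)$, uniformly for $1\le s\le(1+o(1))t_0$. Combine this with Proposition~\ref{prop:ergodic} and the identity $|a|=2a^+-a$. We obtain
\[
\expect\Bigl|-\frac1s\log P^s(X_0,X_s)-h\Bigr|\to0,
\]
uniformly for $k_n\le s\le(1+o(1))t_0$. The case $s=k_n$ gives $h_n\to h$. Hence $T_n=(1+o(1))t_0$, and \eqref{eq:smb} follows.

\emph{After the entropic time.} Let $t_1=\lfloor(1+\eps/2)(\log n)/h\rfloor$. By \eqref{eq:saturate},
\[
\Delta_{t_1}\le\frac{H_{t_1}-H_{t_0}}{t_1-t_0}\le\frac{\log n-H_{t_0}}{t_1-t_0}\to0 .
\]
By Proposition~\ref{prop:production} and Lemma~\ref{lem:positive}, for every $\theta>0$ there is $M$ such that
\[
\limsup_n\prob\bigl(f_{t_1}(X_0,X_{t_1})\ge M\bigr)\le\theta .
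\]
Fix $x$ and write $f=f_{t_1}(x,\cdot)$. By reversibility, $P^{t_1+k}(x,\cdot)$ has density $P^kf$ with respect to $\pi$. Splitting $f$ into $\min(f,M)$ and $(f-M)^+$, we get
\[
\|P^kf-1\|_{L^1(\pi)}\le M\sqrt{V(k)}+2\sum_y\pi(y)\,(f(y)-M)^+ .
\]
Averaging over $x$ gives
\[
\rho(t_1+k)\le\tfrac12M\sqrt{V(k)}+\prob\bigl(f_{t_1}(X_0,X_{t_1})\ge M\bigr).
\]
By Lemma~\ref{lem:mix}, for a suitable fixed $k$ the upper limit of the right hand side is at most $2\theta$. As $\rho$ is nonincreasing and $\theta$ is arbitrary, $\rho(\lfloor(1+\eps)(\log n)/h\rfloor)\to0$. Since $\eps$ is arbitrary and $h_n\to h$, both limits for $\rho$ hold as stated in the theorem.
\end{proof}

To return to random graphs we need one more lemma, proved in Section~\ref{sec:verify}.

\begin{lemma}\label{lem:select}
Let $G_n$ be the preferential attachment graph. Let $\mathcal B_n$ be sets of multigraphs on $[n]$ with $\limsup_n\gprob(G_n\in\mathcal B_n)>0$. Then there is an admissible sequence, indexed by an infinite set of values of $n$, whose $n$-th term belongs to $\mathcal B_n$.
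\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:entropy} and~\ref{thm:cutoff}]
Along an admissible sequence, \eqref{eq:smb} holds by Theorem~\ref{thm:criterion}. The inequalities of Theorem~\ref{thm:cutoff} also hold for all but $o(n)$ vertices. This follows from the two limits for $\rho$ and Markov's inequality, because the uniform measure is at most $C\pi$. If either statement failed for $G_n$ with probability not tending to zero, Lemma~\ref{lem:select} would give an admissible sequence along which it fails.

If $h_n$ or $1/h_n$ were not tight, there would be $n_j\to\infty$ with
\[
\inf_j\gprob\bigl(h_{n_j}\notin[1/j,j]\bigr)>0 .
\]
Lemma~\ref{lem:select} would again contradict Theorem~\ref{thm:criterion}.
\end{proof}

\section{Proofs of the Auxiliary Lemmas}\label{sec:aux}

\subsection{Two Consequences of Expansion}\label{sec:expansion}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
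Let $g$ take values in $[0,1]$, and let $X,X'$ be independent with law $\pi$. Apply (A2) to the sets $\{g>a\}$ and integrate over $a\in[0,1]$. The left hand side becomes $\frac12\expect|g(X)-g(X')|$, which is at least $\Var_\pi g$. Hence
\[
\Var_\pi g\le\eps+c^{-1}\expect\bigl(g(X_0)-g(X_2)\bigr)^+\le\eps+c^{-1}\sqrt{2\|g\|^2-2\|Pg\|^2},
\]
with norms taken in $L^2(\pi)$. For some $j<k$ we have $\|P^jg\|^2-\|P^{j+1}g\|^2\le1/k$. Applying the last display to $P^jg$, we find
\[
\Var_\pi(P^kg)\le\Var_\pi(P^jg)\le\eps+c^{-1}\sqrt{2/k}.
\]
Let $n\to\infty$, then $k\to\infty$, and finally $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
Fix $k$, and consider the Euclidean unit vectors $\psi_k(x)=\sqrt{P^k(x,\cdot)}$. The increment $\Delta_k$ is the expected relative entropy of $P^k(X_1,\cdot)$ with respect to $P^{k+1}(X_0,\cdot)$. So
\[
\expect\|\psi_k(X_1)-\psi_{k+1}(X_0)\|^2\le\Delta_k .
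\]
Both $(X_1,X_0)$ and $(X_1,X_2)$ have the law of $(X_0,X_1)$. Comparing with $\psi_{k+1}(X_1)$ therefore gives
\[
\expect\|\psi_k(X_0)-\psi_k(X_2)\|\le2\sqrt{\Delta_k}.
\]

Let $\xi$ be a standard Gaussian vector, and put $A=\{x:\langle\psi_k(x),\xi\rangle>0\}$. The probability that $x\in A$ and $y\notin A$ is the angle between $\psi_k(x)$ and $\psi_k(y)$, as a fraction of a full turn. It is at most $\|\psi_k(x)-\psi_k(y)\|/4$. It equals $1/4$ if $x$ and $y$ are at distance greater than $2k$.

Balls of a fixed radius have $\pi$-measure $o(1)$, uniformly in the centre. Indeed, by \eqref{eq:degree} a set of $o(n)$ vertices has measure $o(1)$, and hence it has $o(n)$ neighbours. So the average of $\pi(A)\pi(A^c)$ over $\xi$ is at least $1/4-o(1)$. Averaging (A2), with $\eps=1/8$, we obtain
\[
\frac14-o(1)\le\frac18+\frac{\sqrt{\Delta_k}}{2c}.
\]
Thus $\bar H_{k+1}-\bar H_k\ge c^2/16$ for every $k$.
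\end{proof}

\subsection{Small Subgraphs Are Almost Forests}

\begin{lemma}\label{lem:sparse}
Fix $m\ge1$ and $K\ge1$, and consider the multigraph on $[n]$ with $m$ parallel edges between each pair of vertices. Let $G'$ be a random subgraph which contains any $j$ prescribed edges with probability at most $(K/n)^j$. Then for every $\eps>0$ there is $\eta>0$ such that, with high probability, $G'$ has the property in \textup{(A3)} with these $\eps$ and $\eta$.
\end{lemma}

\begin{proof}
We may assume $\eps<1$. Put $\gamma=\eps/2$ and $\ell=\lceil1/\gamma\rceil$. Let $B$ consist of the edges lying on cycles of length at most $\ell$, including cycles of length two. The expected number of such cycles is at most $\sum_{j\le\ell}(mK)^j$. So $|B|\le\eps n$ with high probability.

Let $s\le2\eta n$, where $2emK\eta\le1$, and let $j=\lceil(1+\gamma)s\rceil$. The expected number of sets of $s$ vertices which span at least $j$ edges is at most
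\[
\binom ns\binom{ms^2}j\Bigl(\frac Kn\Bigr)^j\le\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{emKs}n\Bigr)^{(1+\gamma)s}=\Bigl(K'\Bigl(\frac sn\Bigr)^\gamma\Bigr)^s,
\]
with $K'=e(emK)^{1+\gamma}$. Choose $\eta$ so small that $K'(2\eta)^\gamma\le1/2$. The sum over $1\le s\le2\eta n$ then tends to zero by dominated convergence. So with high probability no such set exists.

Now let $E$ be a set of at most $\eta n$ edges outside $B$, and consider one of its components, with $s\le2\eta n$ vertices. If $s\le\ell$, the component is a tree. Otherwise it has at most $(1+\gamma)s$ edges, and a spanning tree keeps $s-1\ge(1-\gamma)s$ of them. This is at least a fraction $1-\eps$.
\end{proof}

\subsection{Admissibility of the Random Graphs}\label{sec:verify}

The next two lemmas concern the preferential attachment graph.

\begin{lemma}\label{lem:moment}
There is $q>1$ such that $\gexpect\sum_xd(x)^q=O(n)$.
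\end{lemma}

\begin{proof}
Choose $q>1$ and $\gamma$ with $\alpha q<\gamma<\alpha+\beta/m$. By \eqref{eq:w} there is $K$ such that
\[
w(m+r)\bigl((r+1)^q-r^q\bigr)\le\gamma r^q+K\qquad\text{for all }r\ge0 .
\]
Consider the moment when $i\ge1$ edges have been added to $G_2$. The next edge chooses among $N\ge i/m$ vertices, and the sum of $d(u)-m$ over these vertices is $i$. Their total weight is therefore at least $\alpha i+\beta N\ge(\alpha+\beta/m)i$.

Let $S_i$ be the sum of $(d(u)-m)^q$ over the same vertices. A vertex contributes zero when it first becomes available. Hence
\[
\gexpect S_{i+1}\le\Bigl(1+\frac\lambda i\Bigr)\gexpect S_i+\frac K\beta,\qquad\lambda=\frac\gamma{\alpha+\beta/m}<1 .
\]
Since $S_1=1$, induction gives $\gexpect S_i\le K'i$ with $K'=\max\{1,K/(\beta(1-\lambda))\}$. Take $i=m(n-2)$.
\end{proof}

For a colour $(a,b)\in\{0,1\}^2$, write $(a,b)^*=(b,a)$. Given a colouring $\chi:[n]\to\{0,1\}^2$, call an edge $\{u,v\}$ \emph{bad} if $\chi(v)\ne\chi(u)^*$.

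\begin{lemma}\label{lem:colour}
For every $\eps\in(0,1)$ there is $c>0$ such that, with high probability, every colouring with at most $cn$ bad edges uses some colour more than $(1-\eps)n$ times.
\end{lemma}

\begin{proof}
Let $c\le\eps/8$. Fix a set $J\subset[n]$ containing $1$ and $2$, with $|J|\le cn+2$, and fix a colouring of $J$. Extend it as the graph grows: a vertex $v\notin J$ receives the colour $\chi(u)^*$, where $u$ is the endpoint of its first edge.

Call $v$ \emph{late} if $v\notin J$ and $v>(1-\eps/2)n$. For large $n$ there are at least $\eps n/4$ late vertices. Call a late vertex $v$ \emph{lucky} if both of the following hold:
\begin{itemize}
\item for each colour, at least $\eps n/3$ vertices of $[v-1]$ have a different colour;
\item the first two edges of $v$ end at vertices of the same colour.
\end{itemize}
By \eqref{eq:w}, every vertex has weight at least $\beta$, and the total weight is at most $Kn$ for a constant $K$. So, given the history up to and including the first edge of $v$, the probability that $v$ is lucky is at most $e^{-c_1}$, where $c_1=\beta\eps/(3K)$. All late vertices are lucky with probability at most $e^{-c_1\eps n/4}$.

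The number of choices of $J$ and its colouring is at most $\sum_{j\le cn+2}\binom nj4^j$. If $c$ is small, this is at most $e^{c_1\eps n/8}$ for large $n$. Thus, with high probability, no choice makes all late vertices lucky.

Suppose that some $\chi$ has at most $cn$ bad edges and uses no colour more than $(1-\eps)n$ times. Let $J$ consist of $1$, $2$ and the younger endpoints of the bad edges. The procedure above reconstructs $\chi$ from its restriction to $J$. All edges sent by a late vertex $v$ end at vertices of colour $\chi(v)^*$. Also, for each colour, at least $\eps n-(n-v+1)\ge\eps n/3$ vertices of $[v-1]$ have a different colour. So all late vertices are lucky, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Restrict to a subsequence on which $\gprob(G_n\in\mathcal B_n)\ge3\theta>0$. By Lemma~\ref{lem:moment} there is $C$ such that the event $\Omega_n=\{\sum_xd(x)^q\le Cn\}$ has probability at least $1-\theta$. On this event \eqref{eq:degree} holds. We claim that for every $\eps>0$ there are $c,\eta>0$ such that, on $\Omega_n$, the requirements of (A2) and (A3) for this $\eps$ fail with probability $o(1)$.

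For (A2), let $A$ be any vertex set, and put $\phi=\prob(X_0\in A,X_2\notin A)$. Let $a$ be the indicator of $A$, and let $b(v)$ be the indicator of $P(v,A)\ge1/2$. Conditioning on $X_1$ gives
\[
\phi=\sum_v\pi(v)P(v,A)P(v,A^c)\ge\tfrac12\,\prob\bigl(a(X_0)\ne b(X_1)\bigr).
\]
So the colouring $\chi=(a,b)$ has at most $2\phi\,\vol\le4m\phi n$ bad edges. By \eqref{eq:degree}, there is $\eps'\in(0,1)$ such that every set of at most $\eps'n$ vertices has $\pi$-measure at most $\eps$. Take $c'$ from Lemma~\ref{lem:colour}, applied with $\eps'$, and assume that the conclusion of that lemma holds. If $4m\phi\le c'$, then $A$ or $A^c$ has fewer than $\eps'n$ vertices, and $\pi(A)\pi(A^c)\le\eps$. Otherwise $\pi(A)\pi(A^c)\le1\le4m\phi/c'$. Thus (A2) holds with $c=c'/(4m)$.

For (A3), fix $\gamma>0$ and $D\ge m$ with $m\gamma+CD^{1-q}\le\eps/2$. Let $G'$ consist of the edges sent by vertices $v>\gamma n$ to vertices whose degree at that moment is at most $D$. On $\Omega_n$, at most $\eps n/2$ edges lie outside $G'$. Given the past, the $j$-th edge of a vertex $v>\gamma n$ joins a prescribed vertex and belongs to $G'$ with probability at most
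\[
\frac{\max_{d\le D}w(d)}{\beta(v-1)}\le\frac Kn,
\]
for a constant $K$. By successive conditioning, Lemma~\ref{lem:sparse} applies to $G'$. Use it with $\eps/2$, and add the edges outside $G'$ to the exceptional set. This proves the claim.

Finally, choose $n_1<n_2<\cdots$ in our subsequence so that, for $n=n_j$, the requirements for $\eps=1,1/2,\dots,1/j$ hold on $\Omega_n$ except on an event of probability at most $\theta$. With probability at least $\theta$, the graph $G_{n_j}$ then meets all these requirements, satisfies $\Omega_{n_j}$, and belongs to $\mathcal B_{n_j}$. Pick one such graph for each $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sbm}]
It suffices to verify the three conditions in the same sense as in the previous proof. Condition (A1), with $q=2$, follows from Markov's inequality, and (A3) follows from Lemma~\ref{lem:sparse}.

For (A2) we use two results of Bollob\'as, Janson and Riordan \cite[Section~3]{BJR}. First, there is $\zeta>0$ such that, with high probability, the largest component has $(\zeta+o(1))n$ vertices and all the others have $o(n)$. Second, for every $\eps'>0$ there is $\gamma>0$ such that, with high probability, deleting any $\gamma n$ edges leaves a component with at least $(\zeta-\eps')n$ vertices.

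If $A$ is a subset of the largest component with $\pi(A)\pi(A^c)>\eps$, then by \eqref{eq:degree} both $A$ and its complement in that component have at least $2\eps'n$ vertices, for a suitable $\eps'>0$. By the two results, more than $\gamma n$ edges join them. The lazy walk can cross one of these edges and then stay put. Hence $\prob(X_0\in A,X_2\notin A)\ge\gamma n/(2\vol)$, which is bounded below.
\end{proof}

\section{Identification of the Entropy}\label{sec:constant}

For $w(d)=d+\delta$ with $\delta>-m$, the graphs $G_n$ converge locally in probability to the P\'olya point tree $(\mathcal T,o)$. This means that for every $k$ and every finite rooted graph $F$, the proportion of vertices whose $k$-neighbourhood is isomorphic to $F$ converges in probability to the probability of the same event for $o$. The limit was found by Berger, Borgs, Chayes and Saberi \cite{BBCS}. The form stated here is in \cite[Chapter~5]{vdH}; see also \cite{GHHR}.

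\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Fix $k\ge1$, and let $g_k(x)$ be the entropy of $P^k(x,\cdot)$. Then
\[
H_k=\frac1{2m(n-1)}\sum_xd(x)g_k(x),
\]
and each summand is determined by the $k$-neighbourhood of $x$. So local convergence applies to the sum with its terms truncated at any level $b$.

On the event $\{\sum_xd(x)^q\le Cn\}$, \eqref{eq:path} shows that $g_k$ is bounded in $L^2(\pi)$, uniformly in $n$. By Cauchy--Schwarz, the truncation changes $H_k$ by at most
\[
\|g_k\|_{L^2(\pi)}\Bigl(\pi(d>\sqrt b)+\pi(g_k>\sqrt b)\Bigr)^{1/2}.
\]
This tends to zero as $b\to\infty$, uniformly in $n$. By Lemma~\ref{lem:moment}, the event has probability as close to one as we wish. Hence $H_k$ converges in probability to the finite constant
\[
\bar H_k=\frac1{2m}\,\gexpect\Bigl[-d(o)\sum_yP_{\mathcal T}^k(o,y)\log P_{\mathcal T}^k(o,y)\Bigr].
\]

Choose $j_n\to\infty$ so slowly that, with high probability, $|H_k-\bar H_k|\le1/j_n$ for all $k\le j_n$. Lemma~\ref{lem:select} gives an admissible sequence with this property. By Theorem~\ref{thm:criterion}, the limit $h=\lim_k\bar H_k/k$ exists and lies in $(0,\infty)$. If $\gprob(|h_n-h|>\eps)$ did not tend to zero, we could select such a sequence with $|h_n-h|>\eps$ as well. This would contradict the last assertion of Theorem~\ref{thm:criterion}.
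\end{proof}

\section{Outlook}

The affine form of $w$ was used only for local convergence. The proof of Theorem~\ref{thm:constant} therefore applies to any weight function satisfying \eqref{eq:w} for which the graphs converge locally in probability. Theorems~\ref{thm:entropy} and~\ref{thm:cutoff} do not need this convergence.

Two questions are left open. The first is whether the worst starting vertex has the same mixing time. Our conditions are insensitive to changes in $o(n)$ vertices, so they cannot decide this. One would need to show that the walk leaves the exceptional starting points within $o(\log n)$ steps. The second is the width of the window. By analogy with \cite{BLPS} we expect it to be of order $\sqrt{\log n}$, but our argument gives only $o(\log n)$.

\end{document}
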